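\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm,a4paper]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\pd}{\partial}
\newcommand{\lsm}{\lesssim}
\newcommand{\D}{\mathcal{D}}
\newcommand{\re}{\mathop{\mathrm{Re}}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Rough potentials and the Darboux transform]{Sharp regularity for the one-dimensional Schr\"odinger equation with rough potential: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
We consider the Schr\"odinger equation
\[
i\pd_tu+\pd_x^2u+\eta u=0
\]
on the line, with a complex-valued, time-independent potential $\eta\in L_x^r+L_x^\infty$. We give a short, self-contained proof of the following classification, due to Bai, Lian and Wu.

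1) For $r=1$, the flow preserves $H_x^{\frac32-}$, but need not preserve $H_x^{\frac32}$.

2) For $1<r\le2$, it preserves $H_x^{\frac52-\frac1r}$, but need not preserve $H_x^{\frac52-\frac1r+}$.

3) For $r>2$, it preserves $H_x^2$, but need not preserve $H_x^{2+}$.

A Darboux transform conjugates the equation to another one whose potential lies in the same class. Applied twice, it reduces all the positive statements, endpoints included, to the $L_x^2$ theory. The negative statements follow by integrating the equation in time. No normal forms, local smoothing estimates, Littlewood--Paley theory or multiplier theorems are used.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Cauchy problem
\begin{equation}\label{eq:LS}
\left\{\begin{aligned}
&i\pd_tu(t,x)+\pd_x^2u(t,x)+\eta(x)u(t,x)=0,\\
&u(0,x)=u_0(x),
\end{aligned}\right.
\end{equation}
for $u:\R^+\times\R\to\C$. The potential $\eta:\R\to\C$ is only assumed to lie in $L_x^r+L_x^\infty(\R)$ for some $1\le r\le\infty$.

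Irregular potentials model defects and disordered media. They limit the smoothness of the solution, however smooth the initial datum is, and the problem is to locate this limit on the Sobolev scale.

Let us recall what is known. Well-posedness in $H_x^2$ for $\eta\in L_x^2+L_x^\infty(\R)$ is classical, see Cazenave \cite{Caz}. Mauser, Wu and Zhao \cite{MWZ} found sharp thresholds for the cubic equation on the torus. Bai, Lian and Wu \cite{BLW} then determined the threshold for \eqref{eq:LS} for every $r$. They treat the ranges $r=1$, $1<r\le2$ and $r>2$ separately, using commutators, local smoothing, normal forms and a vector-valued Coifman--Meyer theorem. Their sequel \cite{BLW2} deals with higher dimensions through the equation for $\pd_tu$ and an iterated normal form. More recently, Bai, Campos and Ning \cite{BCN} adapted the method of \cite{BLW} to the inhomogeneous nonlinear equation, and Bao, Wang and Wu \cite{BWW} used the sharp regularity to obtain error bounds for a numerical scheme.

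Our purpose is to prove the main theorems of \cite{BLW} by one elementary argument.

\subsection{Main results}
We first fix the terminology. The auxiliary space $X_T$ and the notion of solution are specified in Section \ref{sec:not}.

\begin{definition}[Well-posedness]\label{def:wp}
Let $s\ge0$. We call \eqref{eq:LS} globally well-posed in $H_x^s$ if every $u_0\in H_x^s$ gives rise to a solution $u\in C(\R^+;H_x^s)$, which is unique in $X_T$ for each $T>0$, and
\begin{equation}\label{eq:growth}
\|u(t)\|_{H_x^s}\le Ce^{Ct}\|u_0\|_{H_x^s},\qquad t\ge0,
\end{equation}
with $C$ independent of $u_0$ and $t$.
\end{definition}

\begin{definition}[Ill-posedness]\label{def:ip}
We call \eqref{eq:LS} ill-posed in $H_x^s$ if there is a Schwartz function $u_0$ whose solution satisfies
\[
\int_0^T\|u(t)\|_{H_x^s}\,dt=\infty\qquad\text{for every }T>0.
\]
\end{definition}

Each of these properties implies its counterpart in \cite{BLW}. Indeed, by linearity, \eqref{eq:growth} makes the solution map Lipschitz from $H_x^s$ to $C([0,T];H_x^s)$. In the situation of Definition \ref{def:ip}, the data $\varepsilon u_0$ tend to zero in $H_x^s$ as $\varepsilon\to0$, while their solutions have infinite norm in $L^\infty([0,T];H_x^s)$.

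\begin{thm}\label{thm1}
The following hold.

(1) For every $\eta\in L_x^1+L_x^\infty(\R)$, \eqref{eq:LS} is globally well-posed in $H_x^s$ for $0\le s<\frac32$. There is $\eta\in L_x^1(\R)$ for which it is ill-posed in $H_x^s$ for all $s\ge\frac32$.

(2) Let $1<r\le2$. For every $\eta\in L_x^r+L_x^\infty(\R)$, \eqref{eq:LS} is globally well-posed in $H_x^s$ for $0\le s\le\frac52-\frac1r$. There is $\eta\in L_x^r(\R)$ for which it is ill-posed in $H_x^s$ for all $s>\frac52-\frac1r$.
\end{thm}

Beyond $r=2$ the threshold no longer moves.

\begin{thm}\label{thm2}
Let $2<r\le\infty$. For every $\eta\in L_x^r+L_x^\infty(\R)$, \eqref{eq:LS} is globally well-posed in $H_x^s$ for $0\le s\le2$. There is $\eta\in L_x^r(\R)$ for which it is ill-posed in $H_x^s$ for all $s>2$.
\end{thm}

\begin{remark}
The thresholds are those of \cite{BLW}. The proof gives some further information.
\begin{enumerate}
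\item The constant in \eqref{eq:growth} depends only on $r$, $s$ and an upper bound for $\|\eta\|_{L_x^r+L_x^\infty}$. For $s>\frac12$ uniqueness is unconditional, because $C([0,T];H_x^s)\subset X_T$.
\item In \cite{BLW}, sharpness is derived from lower bounds for the first Picard iterate along a family of smooth potentials. Here, for each $r$, one explicit real-valued, compactly supported potential works for all $s$ at once, and the solution with datum $e^{-x^2}$ itself leaves $H_x^s$.
\item The argument also covers finite measures, and in particular $\eta=\delta$; see Remark \ref{rem:delta}.
\end{enumerate}
\end{remark}

\subsection{The main difficulty and our method}
The equation for $\pd_xu$ contains the term $\eta'u$, and no derivative of $\eta$ is available. Moreover, since $\eta$ is complex-valued, we can use neither a conserved energy nor the spectral theorem.

We therefore differentiate with $A=\pd_x+q$ instead of $\pd_x$, where $q$ is a bounded solution of the Riccati equation $q'=\eta+q^2-k^2$ and $k$ is a large constant. The term $\eta'u$ then cancels exactly, and $v=Au$ solves
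\[
i\pd_tv+\pd_x^2v+\widetilde\eta v=0,\qquad\widetilde\eta=-\eta+2k^2-2q^2.
\]
The new potential differs from $-\eta$ by a bounded function, so it is no rougher than $\eta$. Writing $S_\eta(t)$ for the flow of \eqref{eq:LS}, we obtain
\[
S_\eta(t)=A^{-1}S_{\widetilde\eta}(t)A.
\]
We use this identity twice. First, it turns well-posedness in $L_x^2$ into well-posedness in $H_x^1$, hence in $H_x^s$ for $0\le s\le1$, for \emph{all} potentials in $L_x^1+L_x^\infty$. Second, applying this conclusion to $\widetilde\eta$, we reach every $s\in(1,2]$ for which $A:H_x^s\to H_x^{s-1}$ is an isomorphism. That is the case whenever $L_x^r\subset H_x^{s-2}$. Thus the thresholds, and the loss of the endpoint at $r=1$, are those of the Sobolev embedding.

Conversely, if $u$ stays in $H_x^s$, then integrating \eqref{eq:LS} in time gives $\eta\int_0^tu\,d\rho\in H_x^{s-2}$. Dividing by $\int_0^tu\,d\rho$, we find that $\eta$ is locally in $H_x^{s-2}$ wherever $u_0\ne0$.

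The ingredients are classical. The transform goes back to Darboux \cite{Dar} and Crum \cite{Crum}, and its operator form was developed by Deift \cite{Dei}. For singular potentials, $Au$ is a quasi-derivative of the kind used by Savchuk and Shkalikov \cite{SS}, and the factorization is studied in \cite{KPST,EGNT}. For a use of the transform in an evolution problem, see \cite{KMM}. The $L_x^2$ step is a simple case of the method of Yajima \cite{Yaj}, with the $TT^*$ argument as in \cite{GV}. Time averaging is a standard device of semigroup theory \cite[Section 1.2]{Paz}. A related result, which we do not use, is the determination of square root domains of non-self-adjoint Sturm--Liouville operators in \cite{GHN}. Our contribution is the observation that the transform and the time average together yield the whole classification.

\subsection{Organization of the paper}
Section \ref{sec:pre} contains the notation and two basic lemmas. Theorem \ref{thm1} is proved in Section \ref{sec:thm1}, and Theorem \ref{thm2} is deduced in Section \ref{sec:thm2}.

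\section{Preliminary}\label{sec:pre}

\subsection{Notations}\label{sec:not}
Function spaces in $x$ are taken over $\R$, and a prime denotes $\pd_x$. We put $\R^+=[0,\infty)$, $\langle\xi\rangle=(1+\xi^2)^{1/2}$, $\widehat f(\xi)=\int e^{-ix\xi}f(x)\,dx$ and $\|f\|_{H_x^s}=(2\pi)^{-1/2}\|\langle\xi\rangle^s\widehat f\|_{L_\xi^2}$. The $L_x^2$ inner product and its extension to $H_x^{-1}\times H_x^1$ are written $(\cdot,\cdot)$. The space $C_0$ consists of the continuous functions vanishing at infinity, with the $L_x^\infty$ norm. Constants, including those implicit in $\lsm$, may depend on $r$, $s$ and an upper bound for the norm of the potential.

Sums of spaces carry the usual infimum norm. Splitting $g\in L_x^r$ at the height $\|g\|_{L_x^r}$ shows that
\begin{equation}\label{eq:nest}
L_x^r+L_x^\infty\hookrightarrow L_x^{r_1}+L_x^\infty,\qquad1\le r_1\le r\le\infty.
\end{equation}

For $T>0$ define the Banach space
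\[
X_T=C([0,T];L_x^2)\cap L^2([0,T];C_0),\qquad\|u\|_{X_T}=\|u\|_{L_t^\infty L_x^2}+\|u\|_{L_t^2L_x^\infty},
\]
and write
\[
\D F(t)=\int_0^te^{i(t-\rho)\pd_x^2}F(\rho)\,d\rho.
\]
Let $\eta\in L_x^1+L_x^\infty$ and $u\in X_T$. Since $L_x^1+L_x^2\hookrightarrow H_x^{-1}$, we have $\eta u\in L^2([0,T];H_x^{-1})$. We call $u$ a \emph{solution} of \eqref{eq:LS} if
\begin{equation}\label{eq:duh}
u=e^{it\pd_x^2}u_0+i\D(\eta u).
\end{equation}
As usual, this amounts to saying that $u$ is absolutely continuous with values in $H_x^{-2}$, that $u(0)=u_0$, and that the equation holds for almost every $t$. Since $\eta$ does not depend on time, \eqref{eq:duh} is therefore equivalent to
\begin{equation}\label{eq:int}
i\big(u(t)-u_0\big)+(\pd_x^2+\eta)\int_0^tu(\rho)\,d\rho=0,\qquad0\le t\le T.
\end{equation}

\subsection{Basic lemmas}
The first lemma collects textbook facts.

\begin{lem}[Sobolev spaces]\label{lem:sob}
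The following hold.

(1) $H_x^\sigma\hookrightarrow C_0$ and $L_x^1\hookrightarrow H_x^{-\sigma}$ for $\sigma>\frac12$. Also $L_x^r\hookrightarrow H_x^{\frac12-\frac1r}$ for $1<r\le2$.

(2) A linear operator of norm at most $M$ on both $H_x^a$ and $H_x^b$ has norm at most $M$ on $H_x^\sigma$ for $a\le\sigma\le b$.

(3) $\|fg\|_{H_x^\sigma}\lsm\|f\|_{H_x^1}\|g\|_{H_x^\sigma}$ for $-1\le\sigma\le1$.
\end{lem}

\begin{proof}
Part (1) is the Sobolev embedding and its dual, and (2) is interpolation between weighted $L_\xi^2$ spaces; see \cite[Chapters 5 and 6]{BL}. Part (3) follows from the Leibniz rule for $\sigma=1$, from duality for $\sigma=-1$, and from (2) in between.
\end{proof}

Dispersion enters only through a weak form of the Strichartz estimates, which we prove for completeness.

\begin{lem}[Linear estimates]\label{lem:lin}
For $0<T\le1$,
\[
\|e^{it\pd_x^2}f\|_{X_T}\lsm\|f\|_{L_x^2},\qquad
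\|\D F\|_{X_T}\lsm T^{\frac14}\|F\|_{L_t^2L_x^1},\qquad
\|\D F\|_{X_T}\lsm\|F\|_{L_t^1L_x^2}.
\]
\end{lem}

\begin{proof}
By density, we may assume that $f\in H_x^1$ and that $F$ is a step function of $t$. The values of $F$ lie in $H_x^{-1}$, and $|\int_a^be^{i\rho\xi^2}d\rho|\lsm\langle\xi\rangle^{-2}$ for $a,b\in[0,1]$. Hence $w:=\D F\in C([0,T];H_x^1)\subset X_T$.

Let $F$ take values in $L_x^1$. The kernel of $e^{it\pd_x^2}$ is bounded by $|t|^{-1/2}$, so Young's inequality in $t$ gives
\[
\|w\|_{L_t^2L_x^\infty}\le2T^{\frac12}\|F\|_{L_t^2L_x^1}.
\]
Since $\pd_tw=i\pd_x^2w+F$ and $w(0)=0$, it follows that
\[
\|w(t)\|_{L_x^2}^2=2\re\int_0^t(F,w)\,d\rho\le4T^{\frac12}\|F\|_{L_t^2L_x^1}^2.
\]
This proves the second estimate. It also gives
\[
\Big|\int_0^T\big(F(t),e^{it\pd_x^2}f\big)\,dt\Big|=\big|\big(w(T),e^{iT\pd_x^2}f\big)\big|\le2\|F\|_{L_t^2L_x^1}\|f\|_{L_x^2}.
\]
Taking the supremum over $F$, we get $\|e^{it\pd_x^2}f\|_{L_t^2L_x^\infty}\le2\|f\|_{L_x^2}$, and hence the first estimate. The third follows from the first by Minkowski's inequality.
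\end{proof}

\section{The proof of Theorem \ref{thm1} ($1\le r\le2$)}\label{sec:thm1}

\subsection{Global well-posedness in $L_x^2(\R)$}

\begin{prop}\label{prop:L2}
For every $\eta\in L_x^1+L_x^\infty$, \eqref{eq:LS} is globally well-posed in $L_x^2$.
\end{prop}

\begin{proof}
Write $\eta=\eta_1+\eta_2$ with $\eta_1\in L_x^1$ and $\eta_2\in L_x^\infty$. By Lemma \ref{lem:lin}, for $T\le1$ and an absolute constant $C$,
\[
\|\D(\eta u)\|_{X_T}\le C\big(T^{\frac14}\|\eta_1\|_{L_x^1}+T\|\eta_2\|_{L_x^\infty}\big)\|u\|_{X_T}.
\]
Thus $u\mapsto\D(\eta u)$ has norm at most $\frac12$ on $X_T$ whenever $T$ is small in terms of $\|\eta\|_{L_x^1+L_x^\infty}$. For such $T$, \eqref{eq:duh} has a unique solution in $X_T$, and $\|u\|_{X_T}\lsm\|u_0\|_{L_x^2}$. Repeating this on consecutive intervals gives global existence, uniqueness and \eqref{eq:growth}.
\end{proof}

From now on, $S_\eta(t)u_0$ denotes this solution.

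\subsection{The Darboux transform}
Fix $\eta\in L_x^1+L_x^\infty$, and let $k=1+4\|\eta\|_{L_x^1+L_x^\infty}$.

\begin{lem}[Riccati equation]\label{lem:ric}
There is $q\in L_x^\infty$ such that, in the sense of distributions,
\begin{equation}\label{eq:ric}
q'=\eta+q^2-k^2,
\end{equation}
and $\|q-k\|_{L_x^\infty}\le\frac k2$.
\end{lem}

\begin{proof}
For $p=q-k$, the equation reads $p'-2kp=\eta+p^2$. The function $K(x)=-e^{2kx}\mathbf 1_{\{x<0\}}$ satisfies $K'-2kK=\delta$, so it suffices to find a fixed point of
\[
p\mapsto K*(\eta+p^2)
\]
in the ball $\|p\|_{L_x^\infty}\le\frac k2$. Since $\|K\|_{L_x^\infty}=1$ and $\|K\|_{L_x^1}=\frac1{2k}\le1$, we have on this ball
\[
\|K*(\eta+p^2)\|_{L_x^\infty}\le\frac k4+\frac k8,\qquad
\|K*(p_1^2-p_2^2)\|_{L_x^\infty}\le\frac12\|p_1-p_2\|_{L_x^\infty}.
\]
The contraction mapping principle applies.
\end{proof}

Define
\[
A=\pd_x+q,\qquad B=\pd_x-q,\qquad\widetilde\eta=-\eta+2k^2-2q^2.
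\]
Then $\widetilde\eta\in L_x^1+L_x^\infty$, with norm at most $7k^2$. Both $A$ and $B$ map $H_x^1$ to $L_x^2$ and $L_x^2$ to $H_x^{-1}$. For $f\in H_x^1$ we have $(qf)'=q'f+qf'$, so $BAf=f''+(q'-q^2)f$ and $ABf=f''-(q'+q^2)f$. By \eqref{eq:ric}, this means that
\begin{equation}\label{eq:fac}
BA+k^2=\pd_x^2+\eta,\qquad AB+k^2=\pd_x^2+\widetilde\eta\qquad\text{on }H_x^1.
\end{equation}

\begin{lem}[Conjugation]\label{lem:conj}
The operator $A:H_x^1\to L_x^2$ is an isomorphism, and
\begin{equation}\label{eq:conj}
S_\eta(t)u_0=A^{-1}S_{\widetilde\eta}(t)Au_0\qquad\text{for all }u_0\in H_x^1,\ t\ge0.
\end{equation}
\end{lem}

\begin{proof}
The operator $\pd_x+k:H_x^1\to L_x^2$ is an isomorphism, and its inverse has norm $\frac1k$ on $L_x^2$. Hence $(q-k)(\pd_x+k)^{-1}$ has norm at most $\frac12$ on $L_x^2$, and
\[
A=\big(1+(q-k)(\pd_x+k)^{-1}\big)(\pd_x+k)
\]
is an isomorphism by the Neumann series.

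Let $v(t)=S_{\widetilde\eta}(t)Au_0$, and define $u=A^{-1}v\in C(\R^+;H_x^1)$. Then $u\in X_T$ for all $T$, so by uniqueness it suffices to verify \eqref{eq:int} for $u$. Fix $t$ and put
\[
U=\int_0^tu\,d\rho\in H_x^1,\qquad V=AU=\int_0^tv\,d\rho\in L_x^2\cap C_0.
\]
The identity \eqref{eq:int} for $v$ reads
\begin{equation}\label{eq:V}
i\big(v(t)-Au_0\big)+(\pd_x^2+\widetilde\eta)V=0.
\end{equation}
It shows that $V''\in L_x^1+L_x^2\subset H_x^{-1}$, and thus $V\in H_x^1$. By the first identity in \eqref{eq:fac}, the left-hand side of \eqref{eq:int} equals
\[
g:=i\big(u(t)-u_0\big)+BV+k^2U\in L_x^2.
\]
By the second identity in \eqref{eq:fac} and by \eqref{eq:V},
\[
Ag=i\big(v(t)-Au_0\big)+(AB+k^2)V=0.
\]
So $g'=-qg\in L_x^2$, that is, $g\in H_x^1$. Since $A$ is injective on $H_x^1$, we conclude that $g=0$.
\end{proof}

\subsection{Global well-posedness in $H_x^{\frac32-}(\R)$ and $H_x^{\frac52-\frac1r}(\R)$}

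\begin{proof}[\bf Proof of the well-posedness in Theorem \ref{thm1}]
We use \eqref{eq:conj} once for $s\le1$ and once for $s>1$.

\emph{Step 1: $0\le s\le1$, for every $\eta\in L_x^1+L_x^\infty$.}
Proposition \ref{prop:L2} for $\widetilde\eta$ and Lemma \ref{lem:conj} show that \eqref{eq:LS} is globally well-posed in $H_x^1$. Hence $S_\eta(t)$ has norm at most $Ce^{Ct}$ on both $L_x^2$ and $H_x^1$, and so on $H_x^s$ by Lemma \ref{lem:sob}(2). Continuity in time with values in $H_x^s$ follows from this bound and the density of $H_x^1$. By \eqref{eq:nest}, this settles the range $0\le s\le1$ for all $r$.

\emph{Step 2: $s>1$.}
Let $\eta\in L_x^r+L_x^\infty$. Assume that $1<s<\frac32$ if $r=1$, and that $1<s\le\frac52-\frac1r$ if $1<r\le2$. In both cases $s\le2$, and $L_x^r+L_x^2\hookrightarrow H_x^{s-2}$ by Lemma \ref{lem:sob}(1). For $f\in H_x^1\subset L_x^2\cap L_x^\infty$, \eqref{eq:ric} gives
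\[
(qf)'=\eta f+(q^2-k^2)f+qf'\in L_x^r+L_x^2.
\]
Therefore
\begin{equation}\label{eq:qf}
\|qf\|_{H_x^{s-1}}\lsm\|qf\|_{L_x^2}+\|(qf)'\|_{H_x^{s-2}}\lsm\|f\|_{H_x^1}.
\end{equation}
In particular, $A:H_x^s\to H_x^{s-1}$ is bounded. Conversely, let $h\in H_x^{s-1}$ and $f=A^{-1}h\in H_x^1$. Then $f'=h-qf$, and \eqref{eq:qf} yields
\[
\|f\|_{H_x^s}\lsm\|h\|_{H_x^{s-1}}+\|f\|_{H_x^1}\lsm\|h\|_{H_x^{s-1}}.
\]
Thus $A:H_x^s\to H_x^{s-1}$ is an isomorphism. Since $0<s-1\le1$, Step 1 shows that the equation with potential $\widetilde\eta$ is globally well-posed in $H_x^{s-1}$. By \eqref{eq:conj}, \eqref{eq:LS} is globally well-posed in $H_x^s$.
\end{proof}

\subsection{Ill-posedness in $H_x^{\frac32}(\R)$ and $H_x^{\frac52-\frac1r+}(\R)$}
The next lemma says that one regular solution already forces the potential to be regular.

\begin{lem}[Necessary condition]\label{lem:nec}
Let $\eta\in L_x^1+L_x^\infty$, $u_0\in H_x^1$, $u(t)=S_\eta(t)u_0$ and $1\le s\le3$. Suppose that $\int_0^T\|u(t)\|_{H_x^s}\,dt<\infty$ for some $T>0$. Then $\chi\eta\in H_x^{s-2}$ for every $\chi\in C_c^\infty(\R)$ on whose support $u_0$ has no zero.
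\end{lem}

\begin{proof}
For $0<\tau\le T$, let $U=\frac1\tau\int_0^\tau u\,dt\in H_x^s$. By Step 1 above, $u\in C([0,T];H_x^1)$. Since $s-2\le1$, \eqref{eq:int} gives
\[
\eta U=-U''-\frac i\tau\big(u(\tau)-u_0\big)\in H_x^{s-2}.
\]
As $\tau\to0$, $U$ tends to $u_0$ in $H_x^1$, hence uniformly. Fix $\tau$ so small that $U$ has no zero on the support of $\chi$. Then $\chi/U\in H_x^1$, and $\chi\eta=(\chi/U)(\eta U)\in H_x^{s-2}$ by Lemma \ref{lem:sob}(3).
\end{proof}

\begin{proof}[\bf Proof of the ill-posedness in Theorem \ref{thm1}]
Let $s\ge\frac32$ if $r=1$, and $s>\frac52-\frac1r$ if $1<r\le2$. Since the $H_x^s$ norm increases with $s$, we may assume that $s\le3$. Take $u_0=e^{-x^2}$, which has no zero. By Lemma \ref{lem:nec}, it suffices to find a compactly supported $\eta\in L_x^r$, independent of $s$, such that $\eta\notin H_x^{s-2}$.

Let $\varphi(x)=\max\{1-|x|,0\}$. Then
\begin{equation}\label{eq:tent}
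\widehat\varphi(\xi)=\Big(\frac{\sin(\xi/2)}{\xi/2}\Big)^2\ge\frac12\,\mathbf 1_{[-1,1]}(\xi).
\end{equation}
Define
\[
\eta(x)=\sum_{j\ge1}j^{-2}N_j^{\frac1r}\varphi(N_jx),\qquad N_j=2^{2^j}.
\]
The series converges in $L_x^r\cap L_x^1$, and $\eta$ is supported in $[-1,1]$. Every term has a nonnegative Fourier transform. Keeping only the $j$-th term and using \eqref{eq:tent}, we get
\[
\|\eta\|_{H_x^{s-2}}^2\gtrsim j^{-4}N_j^{\frac2r-2}\int_1^{N_j}\xi^{2s-4}\,d\xi\gtrsim
\begin{cases}
j^{-4}2^j,&r=1,\ s=\frac32,\\[2pt]
j^{-4}N_j^{2(s-\frac52+\frac1r)},&s>\frac52-\frac1r.
\end{cases}
\]
The right-hand side tends to infinity with $j$, so $\eta\notin H_x^{s-2}$. Theorem \ref{thm1} is proved.
\end{proof}

\begin{remark}\label{rem:delta}
The well-posedness proof for $r=1$ and Lemma \ref{lem:nec} remain valid, word for word, if $L_x^1$ is replaced by the space $\mathcal M$ of finite complex measures. Indeed, they use only the following facts: $\mathcal M\hookrightarrow H_x^{-\sigma}$ for $\sigma>\frac12$; multiplication $\mathcal M\times C_0\to\mathcal M$ and convolution $\mathcal M\times L_x^\infty\to L_x^\infty$ have norm one; and $(qf)'=q'f+qf'$ when $f\in H_x^1$ and $q'$ is locally a finite measure. In particular, \eqref{eq:LS} with $\eta=\delta$ is globally well-posed in $H_x^s$ for $0\le s<\frac32$. It is ill-posed in $H_x^{3/2}$, because $\delta\notin H_x^{-1/2}$.
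\end{remark}

\section{The proof of Theorem \ref{thm2} ($r>2$)}\label{sec:thm2}

\subsection{Global well-posedness in $H_x^2(\R)$}
By \eqref{eq:nest}, $\eta\in L_x^2+L_x^\infty$. Theorem \ref{thm1} with $r=2$ then gives global well-posedness in $H_x^s$ for $0\le s\le2$.

\subsection{Ill-posedness in $H_x^s(\R)$, $s>2$}
With $\varphi$ as above, let
\[
\eta(x)=\varphi(x)\sum_{j\ge1}j^{-2}\cos(2^jx).
\]
This function is continuous and supported in $[-1,1]$, so it lies in every $L_x^r$. By \eqref{eq:tent}, $\widehat\eta(\xi)\ge\frac14j^{-2}$ when $|\xi-2^j|\le1$. Hence, for $s>2$ and every $j$,
\[
\|\eta\|_{H_x^{s-2}}\gtrsim j^{-2}2^{j(s-2)},
\]
and so $\eta\notin H_x^{s-2}$. Lemma \ref{lem:nec} with $u_0=e^{-x^2}$ gives ill-posedness for $2<s\le3$, and therefore for all $s>2$. Theorem \ref{thm2} is proved. \qed

\end{document}
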